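\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\yY}{\mathcal{Y}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of algebraic hyperbolicity for very general surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coskun and Riedl, completing work of Haase and Ilten, determined which very general surfaces in $\PP^1\times\PP^1\times\PP^1$, $\PP^2\times\PP^1$, $\bF_e\times\PP^1$ and the blowup of $\PP^3$ at a point are algebraically hyperbolic. We give a short proof of their theorem, the quintic surface included. Every hyperbolic case follows from one criterion, proved by linear algebra on the first-order deformations of a single curve. The proof needs no equivariant family of curves, no Noether--Lefschetz theorem and no intersection theory on scrolls.
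\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex projective variety with an ample divisor $H$, and write $g(C)$ for the geometric genus of an integral curve $C$. One calls $X$ \emph{algebraically hyperbolic} when a single constant $\epsilon>0$ satisfies
\begin{equation}\label{eq-hyp}
2g(C)-2\geq \epsilon\, H\cdot C
\end{equation}
for all integral curves $C\subset X$. The notion is due to Demailly \cite{Demailly}, who showed that it follows from Kobayashi hyperbolicity. It holds for very general surfaces of degree at least $6$ in $\PP^3$ by the bounds of Clemens \cite{Clemens} and Xu \cite{Xu}, and in degree $5$ by Coskun and Riedl \cite{CRquintic}. Haase and Ilten \cite{HaaseIlten} obtained nearly sharp results in other toric threefolds. The purpose of this paper is to give a simpler proof of the following sharp classification.

\begin{theorem}[Coskun--Riedl {\cite[Theorem 1.1]{CR}}]\label{thm-main}
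For each threefold $A$ below and each nonzero effective class $D$, a very general $X\in|D|$ is algebraically hyperbolic exactly in the stated range.
\begin{enumerate}
\item $A=\PP^1\times\PP^1\times\PP^1$ and $D$ has tridegree $(a_1,a_2,a_3)$: all $a_i\geq3$, or one $a_i$ equals $2$ and the other two are at least $4$.
\item $A=\PP^2\times\PP^1$ and $D$ has bidegree $(a,b)$:
\[ a\geq4,\ b\geq3\qquad\text{or}\qquad a\geq5,\ b=2. \]
\item $A$ is the blowup of $\PP^3$ at a point and $D=aH-bE$, with $H$ the hyperplane class and $E$ the exceptional divisor:
\[ a\geq b+2,\ b\geq4\qquad\text{or}\qquad a\geq5,\ b=0. \]
\item $A=\bF_e\times\PP^1$ with $e\geq1$ and $D=a_1E+a_2F+a_3H$, with $E$, $F$, $H$ the pullbacks of the negative section of $\bF_e$, a fiber of $\bF_e$ and a point of $\PP^1$:
\begin{gather*}
a_1\geq3,\ a_3\geq3,\ a_2-ea_1\geq2,\qquad\text{or}\qquad a_1\geq4,\ a_3=2,\ a_2-ea_1\geq3,\\
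\text{or}\qquad a_1=2,\ a_3\geq4,\ a_2-ea_1\geq2+\delta_{e,1},
\end{gather*}
where $\delta_{e,1}$ is $1$ for $e=1$ and $0$ otherwise.
\end{enumerate}
\end{theorem}

The proof in \cite{CR} follows Ein \cite{Ein} and Voisin \cite{Voisin}. It spreads a curve out to an equivariant family, \'etale over the space of equations, and compares vertical tangent sheaves with Lazarsfeld--Mukai bundles. The extremal degrees need two more tools: an integrability lemma for double covers, and a computation of the classes of scrolls. The Noether--Lefschetz theorem is then used to reach \eqref{eq-hyp} case by case, and the quintic is quoted from \cite{CRquintic}. The same equivariant framework underlies later work such as \cite{Yeong,Seo,LouZhao,KwonSeo}.

We replace all of this by one criterion. Let $A$ be a smooth projective threefold containing $\CC^3$ as a Zariski open set, and assume that the action of the group of substitutions
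\begin{equation}\label{eq-group}
x_i\longmapsto\lambda_ix_i+\mu_i\qquad(\lambda_i\in\CC^*,\ \mu_i\in\CC,\ i=1,2,3)
\end{equation}
extends to $A$. Let $L_i$ be the divisor of poles of the coordinate $x_i$. Given a smooth surface $X\subset A$, call a base-point-free divisor $L$ on $A$ \emph{admissible} if $K_X-L$ is base-point-free on $X$ and has positive degree on every curve of $X$ that $|L|$ maps into a line.

\begin{theorem}\label{thm-criterion}
Let $D$ be a big, base-point-free divisor on $A$, and let $X\in|D|$ be very general, with equation $P=0$ in $\CC^3$. Suppose that either
\begin{enumerate}
\item[(a)] $L_1$, $L_2$ and $L_3$ are admissible, or
\item[(b)] $L_1$ and $L_2$ are admissible, and $P=P_0+P_1x_3+P_2x_3^2$ with $P_j\in\CC[x_1,x_2]$, $P_2\neq0$.
\end{enumerate}
Then $K_X$ is ample, and for some $\epsilon>0$ the inequality \eqref{eq-hyp} holds for every integral curve $C\subset X$ that meets $\CC^3$ and, in case \textup{(b)}, satisfies $P_2|_C\neq0$.
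\end{theorem}

Three observations make the proof short. First, only curves with negative normal bundle matter, and such a curve follows each first-order deformation of $X$ in a \emph{unique} way. Compatibility with the vector fields of $A$ is then automatic, so no equivariant family has to be built. Second, by the same uniqueness, the double covers come down to one $3\times3$ determinant. Third, admissibility makes a certain divisor ample on a variety of pointed lines. This produces $\epsilon$ in all degrees at once, with no knowledge of the Picard group of $X$.

Several ingredients are borrowed. Bounding the genus by first-order deformations is Xu's method \cite{Xu}. The sections $\sigma_{jk}$ of \S\ref{ssec-criterion} are a concrete form of the maps from Lazarsfeld--Mukai bundles in \cite{CRquintic,CR}. Moving between monomials one variable at a time is akin to the connected sections of \cite{HaaseIlten}, which builds on \cite{ChiantiniLopez}. The use of infinitesimal automorphisms, and of a line attached to each point of the curve, comes from \cite{Voisin,ClemensRan,CRquintic}. The ampleness step is a variant of the fact that $\Omega_X(2)$ is ample when $X$ contains no lines (see \cite{Brotbek}), and Lou and Zhao \cite{LouZhao} argue similarly with pointed planes in one case of their work on sextic threefolds. The curves of low genus in the non-hyperbolic cases are those of \cite{CR}.

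\subsection*{The organization of the paper}
Theorem \ref{thm-criterion} is proved in \S\ref{sec-preliminaries}. Theorem \ref{thm-main} is deduced from it in \S\ref{sec-examples}.

\section{Preliminaries}\label{sec-preliminaries}
This section proves Theorem \ref{thm-criterion} and then deals with the finitely many curves that it leaves out.

\subsection{Setup}
Let $A$ and $D$ be as in Theorem \ref{thm-criterion}. Since $\CC^3$ has trivial Picard group, we may take $D$ to be supported on $A\setminus\CC^3$. Then $V=H^0(A,\OO(D))$ is a space of polynomials in $x_1,x_2,x_3$, and it is stable under the connected group \eqref{eq-group}. Hence $V$ is spanned by monomials and is stable under $\partial_i=\partial/\partial x_i$ and $x_i\partial_i$. In particular, a monomial dividing a monomial of $V$ lies in $V$. The vector fields $\partial_i$ and $x_i\partial_i$ are regular on all of $A$.

Let $P\in V$ be very general. By Bertini's theorem, its zero divisor $X$ is smooth and irreducible. Let $C\subset X$ be an integral curve of geometric genus $g$, and let $f:Y\to X$ be its normalization. Let $T\subset f^*T_X$ be the saturation of the image of $T_Y$, and put
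\[ N_X=f^*T_X/T,\qquad N_A=f^*T_A/T. \]
These are vector bundles on $Y$ of ranks $1$ and $2$, and they fit into an exact sequence
\[ 0\longrightarrow N_X\longrightarrow N_A\xrightarrow{\ dP\ }f^*\OO(D)\longrightarrow0. \]
Since $\deg T\geq2-2g$, we have
\begin{equation}\label{eq-genus}
2g-2\geq K_X\cdot C+\deg N_X.
\end{equation}

The following standard lemma says that $C$ follows every first-order deformation of $X$.

\begin{lemma}\label{lem-lift}
For every integral curve $C\subset X$ and every $Q\in V$, there is a section $v\in H^0(Y,N_A)$ with $dP(v)=f^*Q$.
\end{lemma}

\begin{proof}
Every smooth projective curve embeds in $\PP^3$, so every map from such a curve to $A$ is the projection of a smooth curve in $\PP^3\times A$. Consider all pairs consisting of a smooth curve in $\PP^3\times A$ and an element of $V$ vanishing on it. They form a locally closed subset of $\operatorname{Hilb}(\PP^3\times A)\times V$, which is a countable union of smooth varieties $B$. Each $B$ carries a smooth family of curves $\yY\to B$ and morphisms $h:\yY\to A$ and $\rho:B\to V$ such that
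\begin{equation}\label{eq-incidence}
\rho(b)\bigl(h(y)\bigr)=0\qquad\text{for all }b\in B,\ y\in\yY_b.
\end{equation}
The points of $B$ where $d\rho$ is not surjective map into a proper closed subset of $V$ \cite[III.10.6]{Hartshorne}. A very general $P$ avoids all these subsets.

Thus $(f,P)$ occurs at a point $b$ of some $B$ where $d\rho$ is surjective. Choose $\xi\in T_bB$ with $d\rho(\xi)=-Q$. Locally on $Y=\yY_b$, lift $\xi$ to a section $\tilde\xi$ of $T_{\yY}|_Y$. Two lifts differ by a section of $T_Y$, so the local sections $dh(\tilde\xi)$ glue to a global section $v$ of $N_A$. Differentiating \eqref{eq-incidence} along $\tilde\xi$ gives $dP(v)-f^*Q=0$.
\end{proof}

\subsection{Curves with negative normal bundle}
Suppose that $C$ meets $\CC^3$ and that $\deg N_X<0$. Then $H^0(Y,N_X)=0$, so the section in Lemma \ref{lem-lift} is unique. Call it $v(Q)$. By uniqueness, $v$ is linear and
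\begin{equation}\label{eq-unique}
v(Q)=0\ \text{ if }Q|_C=0,\qquad v(\partial_iP)=\partial_i,\qquad v(x_i\partial_iP)=x_i\partial_i,
\end{equation}
where a vector field on $A$ stands for its image in $H^0(Y,N_A)$.

We regard polynomials as elements of the function field $\CC(Y)$. The rational sections of $N_A$ form a two-dimensional vector space over $\CC(Y)$. It is spanned by $\partial_1,\partial_2,\partial_3$, and hence by $v(V)$.

\begin{proposition}\label{prop-nonzero}
There are an index $i$ and a monomial $m$ with $x_im\in V$ such that
\[ v(x_im)\neq x_i\,v(m). \]
If $P=P_0+P_1x_3+P_2x_3^2$ with $P_j\in\CC[x_1,x_2]$ and $P_2|_C\neq0$, we can take $i\in\{1,2\}$.
\end{proposition}

\begin{proof}
If equality always held, then $v(Q)=Q\,v(1)$ for all $Q\in V$. The span of $v(V)$ over $\CC(Y)$ would have dimension at most one, a contradiction.

For the second claim, note that every element of $V$ has degree at most $2$ in $x_3$, because $P$ is general. Suppose that equality always holds for $i=1,2$. Then
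\[ v(Q_0+Q_1x_3+Q_2x_3^2)=Q_0\,v(1)+Q_1\,v(x_3)+Q_2\,v(x_3^2) \]
for every element of $V$, written with $Q_j\in\CC[x_1,x_2]$. Apply this to $P$, $\partial_3P$ and $x_3\partial_3P$. By \eqref{eq-unique},
\[
\begin{pmatrix}P_0&P_1&P_2\\ P_1&2P_2&0\\ 0&P_1&2P_2\end{pmatrix}
\begin{pmatrix}v(1)\\ v(x_3)\\ v(x_3^2)\end{pmatrix}
=\begin{pmatrix}0\\ \partial_3\\ x_3\partial_3\end{pmatrix}.
\]
The determinant is $P_2(4P_0P_2-P_1^2)$, which equals $-P_2(\partial_3P)^2$ on $C$. If $\partial_3P$ vanished on $C$, then \eqref{eq-unique} would give $\partial_3=0$ in $N_A$. Then $C$ would be a line parallel to the $x_3$-axis, and $P|_C=0$ would force $P_2|_C=0$. So the matrix is invertible over $\CC(Y)$. It follows that $v(V)\subset\CC(Y)\,\partial_3$, which is again a contradiction.
\end{proof}

\subsection{Bounding the genus of curves}\label{ssec-criterion}
We will use repeatedly that a base-point-free divisor with positive degree on every curve is ample, since it defines a finite morphism.

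\begin{proof}[Proof of Theorem \ref{thm-criterion}]
Let $L$ be one of the admissible $L_i$, and let $\phi:A\to\PP^n$ be the morphism defined by $|L|$. Consider the projective variety
\[ I_L=\{(p,\ell)\in X\times\GG(1,n):\phi(p)\in\ell\}, \]
and let $\Pi$ be the pullback of the Pl\"ucker class. (If $n=1$, then $I_L=X$ and $\Pi=0$.) Both $K_X-L$ and $\Pi$ are base-point-free on $I_L$. A curve on which $\Pi$ has degree zero has the form $C\times\{\ell\}$ with $\phi(C)\subset\ell$, and then $(K_X-L)\cdot C>0$. Hence $K_X-L+\Pi$ is ample on $I_L$. Likewise $K_X=(K_X-L)+L$ is ample on $X$, because $\phi$ maps a curve of $L$-degree zero to a point.

Fix an ample divisor $H$ on $X$. Choose $\epsilon>0$ so small that $K_X-\epsilon H$ is nef on $X$ and $K_X-L+\Pi-\epsilon H$ is nef on $I_L$ for each admissible $L=L_i$.

Let $C$ be a curve as in the theorem. If $\deg N_X\geq0$, then \eqref{eq-genus} gives \eqref{eq-hyp}. Otherwise, Proposition \ref{prop-nonzero} provides $i$ and $m$ such that $L=L_i$ is admissible and $v(x_im)\neq x_iv(m)$. Both $m$ and $x_im$ are sections of $\OO(D)$, and the zeros and poles of $x_i$ share no component, so $m$ is a section of $\OO(D-L)$. Choose a basis $s_0=1,s_1=x_i,s_2,\dots,s_n$ of $H^0(A,\OO(L))$. Then $s_jm\in V$, and we may define
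\[ \sigma_{jk}=s_j\,v(s_km)-s_k\,v(s_jm)\in H^0\bigl(Y,N_A\otimes f^*\OO(L)\bigr). \]
These sections are killed by $dP$, so they are sections of the line bundle $N_X\otimes f^*\OO(L)$.

Fix a nonzero rational section $\nu$ of $N_X$. Since $dP$ kills $v(s_jm)-s_jv(m)$, this difference equals $w_j\nu$ for some $w_j\in\CC(Y)$. We have $w_0=0$ and $w_1\neq0$, so the vectors $(s_j)$ and $(w_j)$ are independent over $\CC(Y)$. Moreover,
\[ \sigma_{jk}=(s_jw_k-s_kw_j)\,\nu. \]
Thus at a general point $y\in Y$ the $\sigma_{jk}$ are the Pl\"ucker coordinates of a line through $\phi(f(y))$. Since $Y$ is a smooth curve, they define a lift $\tilde f:Y\to I_L$ of $f$. Removing their common zeros, we find $\deg\tilde f^*\Pi\leq\deg N_X+L\cdot C$. By \eqref{eq-genus},
\[ 2g-2\geq K_X\cdot C+\deg N_X\geq\deg\tilde f^*(K_X-L+\Pi)\geq\epsilon\,H\cdot C.\qedhere \]
\end{proof}

We call the components of $A\setminus\CC^3$ \emph{boundary divisors}. They are smooth, being invariant prime divisors on a smooth toric variety.

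\begin{corollary}\label{cor-main}
In the situation of Theorem \ref{thm-criterion}, assume that each boundary divisor is nef or contains no curve of $X$ of geometric genus at most $1$. In case \textup{(b)}, assume also that the projection $(x_1,x_2)$ extends to a $\PP^1$-bundle $\pi:A\to S$ with no fiber contained in $X$. Then $X$ is algebraically hyperbolic.
\end{corollary}

\begin{proof}
As $X$ is irreducible, Theorem \ref{thm-criterion} omits only finitely many curves. It suffices to show that they have geometric genus at least $2$, since we can then decrease $\epsilon$.

Let $B$ be a nef boundary divisor. By Bertini's theorem $X\cap B$ is smooth, so each of its components $C$ has $2g-2=(K_X+B)\cdot C>0$. The other boundary divisors are covered by the hypothesis.

In case (b), $\pi|_X$ is a finite double cover. Suppose that $C$ meets $\CC^3$ and $P_2|_C=0$. On the fiber through a point of $C\cap\CC^3$, the second root of $P$ is $x_3=\infty$. So the covering involution maps $C$ isomorphically to a curve in the boundary, and $g\geq2$.
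\end{proof}

\section{Examples}\label{sec-examples}
We now prove Theorem \ref{thm-main}. To check admissibility we use the usual dimension count: if each curve in an $r$-dimensional family imposes more than $r$ conditions on $|D|$, then a general $X\in|D|$ contains none of them. If $D$ is twice a very ample divisor plus a base-point-free one, then every curve imposes at least three conditions, so this applies to every family with $r\leq2$.

In the non-hyperbolic cases we exhibit a curve of geometric genus at most $1$, usually by the following lemma.

\begin{lemma}\label{lem-lowgenus}
A surface $X$ contains a curve of geometric genus at most $1$ if either
\begin{enumerate}
\item $X$ is a nonzero effective divisor in a $\PP^1$-bundle over a rational surface and has degree at most $1$ on the fibers, or
\item $X$ is smooth, projective and simply connected, and has a morphism onto $\PP^1$ whose general fiber is connected of genus at most $2$.
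\end{enumerate}
\end{lemma}

\begin{proof}
In (1), each component of $X$ is a union of fibers or is birational to the base.

In (2), suppose that all curves on $X$ have geometric genus at least $2$. Then the fibers have arithmetic genus $2$ and $K_X$-degree $2$. A component $C$ of a fiber has $C^2\leq0$, so $K_X\cdot C\geq2$ by adjunction. Hence every fiber is integral, and it is smooth because its arithmetic and geometric genera agree. So $X$ is a topological fiber bundle over $\PP^1$. The exact sequence $\pi_2(\PP^1)\to\pi_1(\text{fiber})\to\pi_1(X)=1$ then makes the fundamental group of a genus $2$ curve cyclic, which is absurd.
\end{proof}

\subsection{A very general surface in $\PP^1\times\PP^1\times\PP^1$ or $\bF_e\times\PP^1$}
We treat parts (1) and (4) together by taking $A=\bF_e\times\PP^1$ with $e\geq0$. Removing a section of self-intersection $-e$ from $\bF_e$ leaves the total space of $\OO_{\PP^1}(e)$. Let $x_2$ be an affine coordinate on its base, $x_1$ a linear fiber coordinate over $x_2\neq\infty$, and $x_3$ an affine coordinate on the last factor. The action \eqref{eq-group} extends to $A$: substitutions in $x_2$ lift to $\OO_{\PP^1}(e)$, and translating $x_1$ adds a global section of this bundle. The boundary divisors are $E\cong\PP^1\times\PP^1$ and two nef divisors of classes $F$ and $H$. The divisors
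\[ L_1\sim E+eF,\qquad L_2\sim F,\qquad L_3\sim H \]
are base-point-free, and their sum is very ample. We have $D\sim\sum d_iL_i$ and $K_A+D\sim\sum k_iL_i$, where
\[ (d_1,d_2,d_3)=(a_1,\ a_2-ea_1,\ a_3),\qquad(k_1,k_2,k_3)=(d_1-2,\ d_2+e-2,\ d_3-2). \]
The ranges in parts (1) and (4) are both described by
\begin{equation}\label{eq-range}
d_1,d_2,d_3\geq2,\qquad(d_2,d_3)\neq(2,2),\qquad k_i+k_j\geq2\ \text{ for all }i\neq j.
\end{equation}
Indeed, assume that all $d_i\geq2$. For $e=0$, the other conditions say that $a_i+a_j\geq6$ for $i\neq j$. For $e\geq1$, they are automatic if $a_1,a_3\geq3$; they say $a_1\geq4$ and $d_2\geq3$ if $a_3=2$; and they say $a_3\geq4$ and $d_2+e\geq4$ if $a_1=2$.

\begin{lemma}
If \eqref{eq-range} fails, then $X$ is not algebraically hyperbolic.
\end{lemma}

\begin{proof}
If $d_1\leq1$ or $d_3\leq1$, apply Lemma \ref{lem-lowgenus}(1). So assume $d_1,d_3\geq2$. If $d_2\leq1$ or $d_2=d_3=2$, then $X$ either contains $E$ or meets it in a curve of type $(d_2,d_3)$, whose components have genus at most $1$.

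In the remaining cases $D$ is very ample, so $X$ is smooth, and it is simply connected by the Lefschetz hyperplane theorem. The fibers of $x_2:X\to\PP^1$ are curves of type $(d_1,d_3)$ and genus $(k_1+1)(k_3+1)$. Hence Lemma \ref{lem-lowgenus}(2) applies if $k_1+k_3\leq1$. By symmetry, this settles $e=0$. For $e\geq1$, the inequality $k_2+k_3\leq1$ forces $d_2=d_3=2$, which was treated above. Finally, $k_1+k_2\leq1$ forces $e=1$ and $d_1=d_2=2$. The fibers of $x_3:X\to\PP^1$ then have class $2E+4F$ on $\bF_1$ and genus $2$, and Lemma \ref{lem-lowgenus}(2) applies again.
\end{proof}

\begin{theorem}
If \eqref{eq-range} holds, then $X$ is algebraically hyperbolic.
\end{theorem}

\begin{proof}
The curves of degree zero for $L_1+L_2$ and for $L_2+L_3$ are the fibers of the $\PP^1$-bundles $A\to\bF_e$ and $A\to\PP^1\times\PP^1$. Those for $L_1+L_3$ are the copies of the negative section if $e\geq1$, and the fibers of the third $\PP^1$-bundle if $e=0$. These families have dimension at most $2$, so $X$ contains none of their members. Therefore a nonnegative integer combination of the $L_i$ is ample on $X$ as soon as two of its coefficients are positive.

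If all $k_i\geq1$, each $K_X-L_i$ is such a combination, and we are in case (a) of Theorem \ref{thm-criterion}. Otherwise some $k_j$ is zero and the other two are at least $2$, so $K_X-L_i$ is such a combination for both $i\neq j$. Here $d_j=2$, and $j=2$ can occur only for $e=0$. Thus $P$ is quadratic in $x_j$, and forgetting $x_j$ gives one of the $\PP^1$-bundles above. After renumbering, we are in case (b).

The curve $X\cap E$ is smooth of type $(d_2,d_3)$, so it has genus $(d_2-1)(d_3-1)\geq2$. Corollary \ref{cor-main} now applies.
\end{proof}

\subsection{A very general surface in $\PP^2\times\PP^1$}
Take affine coordinates $x_1,x_2$ on $\PP^2$ and $x_3$ on $\PP^1$. The boundary divisors $H_1=L_1=L_2$ and $H_2=L_3$ are the pullbacks of hyperplanes, so they are base-point-free. For $D=aH_1+bH_2$ we have
\[ K_X=(a-3)H_1+(b-2)H_2. \]

\begin{lemma}
The surface $X$ is not algebraically hyperbolic when $b\leq1$, when $a\leq3$, or when $(a,b)=(4,2)$.
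\end{lemma}

\begin{proof}
For $b\leq1$, use Lemma \ref{lem-lowgenus}(1). For $a\leq3$, the surface contains a plane or a plane curve of degree at most $3$. For $(a,b)=(4,2)$, it is a double cover of $\PP^2$ branched along a smooth octic. By Pl\"ucker's formulas, a smooth plane curve of degree at least $4$ has a bitangent line, whose points of contact may coincide. The normalized preimage of this line is a double cover of $\PP^1$ with at most four branch points, so its components have genus at most $1$.
\end{proof}

\begin{theorem}
If $a\geq4$, $b\geq2$ and $(a,b)\neq(4,2)$, then $X$ is algebraically hyperbolic.
\end{theorem}

\begin{proof}
By the dimension count, $X$ contains no fiber of $A\to\PP^2$, so $H_1$ is ample on $X$. If $a\geq5$, then $K_X-H_1$ is ample. If $a=4$, then $K_X-H_1=(b-2)H_2$ with $b\geq3$. A curve of $H_2$-degree zero that $|H_1|$ maps into a line is a line in some $\PP^2\times\{t\}$. These lines form a $3$-dimensional family and each imposes $5$ conditions, so $X$ contains none. In both cases $H_1$ is admissible.

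If $b=2$, we are in case (b). If $b\geq3$, then $K_X-H_2$ is base-point-free and ample, and we are in case (a). Corollary \ref{cor-main} applies.
\end{proof}

\subsection{$\PP^3$ blown up at a single point}
Let $A$ be the blowup of $[0:0:0:1]$, and put $x_i=z_i/z_0$, where $z_0,\dots,z_3$ are the homogeneous coordinates. The group \eqref{eq-group} fixes this point, so it acts on $A$. The divisors $L_1=L_2\sim H-E$ and $L_3\sim H$ are base-point-free, and $L_1+L_3$ is very ample. The boundary divisors are $L_1$ and $E\cong\PP^2$, and $|L_1|$ defines a $\PP^1$-bundle $A\to\PP^2$ extending $(x_1,x_2)$. With $c=a-b$, we have
\[ D\sim bL_1+cL_3,\qquad K_X=(b-2)L_1+(c-2)L_3. \]

\begin{lemma}
The surface $X$ is not algebraically hyperbolic when $c\leq1$, when $0\neq b\leq3$, or when $b=0$ and $a\leq4$.
\end{lemma}

\begin{proof}
For $c\leq1$, use Lemma \ref{lem-lowgenus}(1). For $0\neq b\leq3$, the surface contains $E$ or meets it in a plane curve of degree $b$. For $b=0$, it is a smooth surface of degree $a$ in $\PP^3$. This is rational if $a\leq3$. If $a=4$, it is a projective K3 surface, and every such surface contains a rational curve by the theorem of Bogomolov and Mumford \cite[Appendix]{MoriMukai}.
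\end{proof}

\begin{theorem}
If $b\geq4$ and $c\geq2$, or if $b=0$ and $a\geq5$, then $X$ is algebraically hyperbolic.
\end{theorem}

\begin{proof}
Let $b\geq4$ and $c\geq2$. By the dimension count, $X$ contains no fiber of $A\to\PP^2$, so $L_1$ is ample on $X$. Hence $K_X-L_1$ is base-point-free and ample, and so is $K_X-L_3$ if $c\geq3$. We are in case (a) for $c\geq3$ and in case (b) for $c=2$. Since $X\cap E$ is a smooth plane curve of degree $b\geq4$, Corollary \ref{cor-main} applies.

Let $b=0$ and $a\geq5$. Then $X$ is a very general surface of degree $a$ in $\PP^3$, and we take $\PP^3$ as the ambient threefold. All three $L_i$ equal the plane at infinity $H$, and $K_X-H=(a-5)H$ is base-point-free. Lines form a $4$-dimensional family and each imposes $a+1$ conditions, so $X$ contains none. Thus $H$ is admissible, and Corollary \ref{cor-main} applies.
\end{proof}

All parts of Theorem \ref{thm-main} are now proved.

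\begin{remark}
The criterion also shows that a very general surface $X$ of degree $9$ in $\PP(1,1,1,3)$ is algebraically hyperbolic. This is one of the two cases left open in \cite[\S3.5]{CR}. Let $A$ be the blowup of the vertex, with exceptional divisor $E$ and coordinates $x_1=z_1/z_0$, $x_2=z_2/z_0$, $x_3=z_3/z_0^3$. The boundary divisors are $L_1=L_2$, which is base-point-free, and $E$, which $X$ misses. We have $L_3=E+3L_1$, $D\sim3L_3$ and $K_A\sim-2L_3$, so $K_X\sim L_3\sim3L_1$ on $X$. The system $|L_3|$ embeds $X$ in the cone over the cubic Veronese surface, away from the vertex. In particular, $K_X-L_1\sim2L_1$ is ample. Every line on the cone passes through the vertex, so $X$ contains no line. Hence all three $L_i$ are admissible, and Corollary \ref{cor-main} applies.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Brotbek} D.~Brotbek, \emph{Hyperbolicity related problems for complete intersection varieties}, Compos. Math. 150 (2014), 369--395.

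\bibitem{ChiantiniLopez} L.~Chiantini and A.~F.~Lopez, \emph{Focal loci of families and the genus of curves on surfaces}, Proc. Amer. Math. Soc. 127 (1999), 3451--3459.

\bibitem{Clemens} H.~Clemens, \emph{Curves on generic hypersurfaces}, Ann. Sci. \'Ecole Norm. Sup. 19 (1986), 629--636.

\bibitem{ClemensRan} H.~Clemens and Z.~Ran, \emph{Twisted genus bounds for subvarieties of generic hypersurfaces}, Amer. J. Math. 126 (2004), 89--120.

\bibitem{CRquintic} I.~Coskun and E.~Riedl, \emph{Algebraic hyperbolicity of the very general quintic surface in $\PP^3$}, Adv. Math. 350 (2019), 1314--1323.

\bibitem{CR} I.~Coskun and E.~Riedl, \emph{Algebraic hyperbolicity of very general surfaces}, arXiv:1912.07689 (the version cited here); Israel J. Math. 253 (2023), 787--811.

\bibitem{Demailly} J.-P.~Demailly, \emph{Algebraic criteria for Kobayashi hyperbolic projective varieties and jet differentials}, Algebraic geometry (Santa Cruz, 1995), Proc. Sympos. Pure Math. 62, Part 2, Amer. Math. Soc., 1997, 285--360.

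\bibitem{Ein} L.~Ein, \emph{Subvarieties of generic complete intersections}, Invent. Math. 94 (1988), 163--169.

\bibitem{HaaseIlten} C.~Haase and N.~Ilten, \emph{Algebraic hyperbolicity for surfaces in toric threefolds}, J. Algebraic Geom. 30 (2021), 573--602.

\bibitem{Hartshorne} R.~Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem{KwonSeo} M.~Kwon and H.~Seo, \emph{Hyperbolicity thresholds for hypersurfaces in rational homogeneous spaces of Picard number one}, arXiv:2612.12348.

\bibitem{LouZhao} S.~Lou and J.~Zhao, \emph{Algebraic hyperbolicity of very general hypersurfaces in projective spaces}, arXiv:2609.15628.

\bibitem{MoriMukai} S.~Mori and S.~Mukai, \emph{The uniruledness of the moduli space of curves of genus 11}, Algebraic geometry (Tokyo/Kyoto, 1982), Lecture Notes in Math. 1016, Springer, 1983, 334--353.

\bibitem{Seo} H.~Seo, \emph{Algebraic hyperbolicity of surfaces in Fano threefolds with Picard number one}, arXiv:2502.06365.

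\bibitem{Voisin} C.~Voisin, \emph{On a conjecture of Clemens on rational curves on hypersurfaces}, J. Differential Geom. 44 (1996), 200--213; correction, 49 (1998), 601--611.

\bibitem{Xu} G.~Xu, \emph{Subvarieties of general hypersurfaces in projective space}, J. Differential Geom. 39 (1994), 139--172.

\bibitem{Yeong} W.~Yeong, \emph{Algebraic hyperbolicity of very general hypersurfaces in products of projective spaces}, arXiv:2203.01392.

\end{thebibliography}

\end{document}
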